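# Hutchinson's argument in blocks: a short proof of Handelman's sector theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\pi/2\le\theta<\pi$, Handelman found the least $\beta$ such that the inequalities $c_j^2\ge\beta c_{j-1}c_{j+1}$ confine the zeros of $\sum c_jz^j$ to the sector $|\arg z|>\theta$. We give a short proof based on one concavity inequality and Descartes' rule of signs. It needs no subdivision of the range of angles and no numerical tail estimates. The same proof gives the sharp constant for $0<\theta<\pi/2$, which Handelman left open.

## 1. Known and new results

For $N\le\infty$, let $\mathcal C_N(\beta)$ be the set of polynomials $f(z)=\sum_{j=0}^N c_jz^j$ (entire functions if $N=\infty$) with all $c_j>0$ whose *quotients* satisfy
$$
\frac{c_j^2}{c_{j-1}c_{j+1}}\ge\beta\qquad(0<j<N).
$$

Hutchinson [2] showed that $\beta=4$ forces all zeros to be real; see also Kurtz [5]. Related criteria for the left half-plane are due to Lipatov and Sokolov [6] and to Katkova and Vishnyakova [4]. Handelman treated all the sectors between these two cases.

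To state his result, put $a=-2\cos\theta$. Let $R$ and $S$ be the largest positive zeros of
$$
P(\beta)=\beta^2-a\beta^{3/2}+a^2-2,\qquad
Q(\beta)=\beta^3-(1+a)\beta^2+a^2+a-1,
$$
respectively, with the value $1$ if there is no such zero. (The middle sign of $P$ is misprinted in the initial definition in [1]. We use the sign from the proofs there.)

**Theorem 1** (Handelman [1, Theorem 1.6]). *Let $\pi/2\le\theta<\pi$ and $6\le N\le\infty$, and put $\beta_0=\max\{a^2,\,1+a,\,R,\,S\}$.*

**(a)** *Every zero of every $f\in\mathcal C_N(\beta_0)$ satisfies $|\arg z|>\theta$.*

**(b)** *For every $\beta<\beta_0$, some $f\in\mathcal C_N(\beta)$ vanishes at $e^{i\theta}$.*

*Moreover,*
$$
\beta_0=\begin{cases}
S,&\pi/2\le\theta\le\theta_1,\\
R,&\theta_1\le\theta\le\theta_0,\\
1-2\cos\theta,&\theta_0\le\theta\le4\pi/5,\\
4\cos^2\theta,&4\pi/5\le\theta<\pi,
\end{cases}\tag{1}
$$
*where $\theta_1\approx0.53\pi$ solves $R=S$ and $\theta_0\approx0.64\pi$ solves $R=1-2\cos\theta$.*

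The proof in [1] is the only one I know of. It divides the angles into three overlapping ranges. In each range it chooses a rotation of $f$, solves a two-variable extremal problem for the terms near the largest one, and bounds the two remaining tails numerically. The tail bounds require further subdivisions. For $\theta<\pi/2$, the paper gives only estimates as $\theta\to0$.

We treat all angles at once. Consider
$$
G_n(z)=\sum_{j=0}^n\beta^{j(n-j)/2}z^j,
$$
whose quotients all equal $\beta$. Its coefficients are symmetric, so for $0<\theta<\pi$,
$$
g_n(\beta):=e^{-in\theta/2}G_n(e^{i\theta})
=\sum_{j=0}^n\beta^{j(n-j)/2}\cos\big((j-\tfrac n2)\theta\big).
$$
This is a real polynomial in $\sqrt\beta$. Its leading coefficient is $1$ or $2\cos(\theta/2)$, and so is positive.

**Theorem 2.** *Let $0<\theta<\pi$, let $m\ge3\pi/\theta$ be an integer, and let $\beta_0$ be the largest positive zero of $g_2g_3\cdots g_{m-1}$. Then (a) and (b) hold whenever $m\le N\le\infty$.*

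The number $\beta_0$ exists and exceeds $1$. Indeed, there is an integer $n\in[2\pi/\theta,3\pi/\theta)$, and for it $g_n(1)=\sin\frac{(n+1)\theta}2\big/\sin\frac\theta2<0$. Since the leading coefficients are positive,
$$
g_n(\beta_0)\ge0\qquad(2\le n<m).\tag{2}
$$
Theorem 1 is the case $m=6$, as we check in Section 3.

**What is new.** The new contributions are the proof of (a) and the sharp constant for $\theta<\pi/2$. We group the terms of $\operatorname{Re}\big(e^{i\alpha}f(re^{i\theta})\big)$ into blocks of equal sign. At a suitable radius, each interior block outweighs its two neighbours together. Hutchinson's alternating-series argument, applied to blocks instead of monomials, then shows that all positive zeros are simple. But a zero of $f$ on the ray $\arg z=\theta$ would produce a multiple zero for some $\alpha$.

**Tools and credit.** Besides continuity of zeros (Hurwitz's theorem), we use only Descartes' rule [7, Part V, Chapter 1]:

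> If a nonzero real power series converges on $(0,\rho)$, where $\rho\le\infty$, and its coefficients change sign $V<\infty$ times, then it has at most $V$ zeros in $(0,\rho)$, counted with multiplicity.

The comparison in Lemma 1 is a two-crossing argument of the kind used by Karlin and Novikoff [3]. Considering all rotations of $f$ is familiar from Hermite–Biehler theory, and the division by $1-s$ in Lemma 2 is Laguerre's device. The final deformation step and the construction for (b) follow [1], where $G_2,\dots,G_5$ already appear as extremal examples. No result of [1] is assumed.

## 2. Proof of Theorem 2

Fix $f\in\mathcal C_N(\beta_0)$ and a real number $\alpha$, and put
$$
u(r)=\operatorname{Re}\big(e^{i\alpha}f(re^{i\theta})\big)=\sum_{j=0}^N c_j\cos(j\theta+\alpha)\,r^j .
$$

Call an open interval between consecutive zeros of $t\mapsto\cos(t\theta+\alpha)$ an *arch*. Arches have length $w=\pi/\theta>1$, so every arch that meets $[0,N]$ contains an integer of $[0,N]$. Number these arches $0,1,\dots,M$ from left to right, with $M=\infty$ if $N=\infty$.

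The *block* $B_k(r)$ is the sum of the terms $c_j|\cos(j\theta+\alpha)|\,r^j$ with $j$ in arch $k$. It is positive for $r>0$. Replacing $\alpha$ by $\alpha+\pi$ if necessary, we have
$$
u=B_0-B_1+B_2-\cdots .
$$

**Lemma 1.** *For each $k$ with $0<k<M$ there is an $r_k>0$ such that*
$$
B_k(r_k)\ge B_{k-1}(r_k)+B_{k+1}(r_k).
$$

*Proof.* Let arch $k$ be $(x,y)$, with midpoint $\mu$. Let $p$ be the smallest exponent in $B_{k-1}$ and $q$ the largest in $B_{k+1}$. Then $x-w<p<x$ and $y<q<y+w$, so
$$
2\le q-p<3w\le m,\qquad x<\tfrac{p+q}2<y.\tag{3}
$$
We have
$$
B_k-B_{k-1}-B_{k+1}=\sum_{j=p}^q c_jr^j\cos\big((j-\mu)\theta\big).\tag{4}
$$
The cosine is positive on $(x,y)$ and nonpositive on the rest of $[p,q]$.

Write
$$
c_jr^j=\beta_0^{(j-p)(q-j)/2}\,e^{h(j)},
$$
and extend $h$ to $[p,q]$ by linear interpolation. Since $f\in\mathcal C_N(\beta_0)$, the function $h$ is concave. Changing $r$ adds an arbitrary multiple of $t$ to $h(t)$. Hence there is a unique $r=r_k$ for which $h(x)=h(y)$. Call this common value $H$.

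By concavity, $h\ge H$ on $(x,y)$ and $h\le H$ on the rest of $[p,q]$. Replacing $h(j)$ by $H$ therefore increases no term of (4). So the sum is at least
$$
e^H\sum_{j=p}^q\beta_0^{(j-p)(q-j)/2}\cos\big((j-\mu)\theta\big)
=e^H\,g_{q-p}(\beta_0)\,\cos\big((\tfrac{p+q}2-\mu)\theta\big).
$$
This is nonnegative by (2) and (3). ∎

**Lemma 2.** *Every positive zero of $u$ is simple.*

*Proof.* Suppose first that $M\ge3$. Every exponent in $B_{k+1}$ exceeds every exponent in $B_k$, so $B_{k+1}/B_k$ is strictly increasing in $r$. By Lemma 1, this ratio is less than $1$ at $r_k$ and greater than $1$ at $r_{k+1}$, whenever these radii are defined. It follows that $r_1<r_2<\cdots$, and that at $r=r_k$,
$$
B_0<\dots<B_{k-1}<B_k>B_{k+1}>B_{k+2}>\cdots .
$$
Consequently, at $r=r_k$,
$$
(-1)^ku=(B_k-B_{k-1}-B_{k+1})+(B_{k-2}-B_{k-3}+\cdots)+(B_{k+2}-B_{k+3}+\cdots)>0.\tag{5}
$$
Indeed, the first bracket is nonnegative. The other two are alternating sums of strictly decreasing positive terms, and at least one of them is nonempty. Also, $u(r)>0$ for small $r>0$.

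*Polynomials.* If $M<\infty$, then $u$ has sign $(-1)^M$ for large $r$. So $u$ has at least $M$ distinct positive zeros. Descartes' rule allows at most $M$ with multiplicity, so all are simple.

*Entire functions.* If $M=\infty$, apply Descartes' rule instead to $u(r_ks)/(1-s)$ on $0<s<1$. Its coefficients are the partial sums of the series $u(r_k)$. These are nonnegative through block $0$ and monotone within each block. By the grouping in (5), they have sign $(-1)^k$ or vanish from the end of block $k$ onwards. So they change sign at most $k$ times.

By (5), $u$ has at least $k$ distinct zeros in $(0,r_k)$, so all its zeros there are simple. Finally, $r_k\to\infty$, because $B_k(r_k)>B_0(r_1)>0$ while $B_k\to0$ uniformly on bounded sets.

*The borderline degree.* Since $N\ge3w$, the only remaining possibility is that $M=2$, $N=3w$, and the cosine vanishes at $0$ and $N$. Then (3) and (4) hold both for $(p,q)=(0,N-1)$ and for $(p,q)=(1,N)$, so the proof of Lemma 1 applies to either pair. Passing from the first pair to the second changes $h(t)$ by $-t\log\beta_0+\text{const}$. This multiplies the chosen radius by $\beta_0>1$.

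Thus $u=B_0-B_1+B_2$ is nonpositive at two distinct positive points. By Descartes' rule, a multiple positive zero would be the only positive zero, and $u$ would be positive at every other $r>0$. So there is no multiple positive zero. ∎

**Proof of (a).** Put $F(r)=f(re^{i\theta})$, and suppose that $F(\rho)=0$ for some $\rho>0$. Choose $\alpha$ with $\operatorname{Re}\big(e^{i\alpha}F'(\rho)\big)=0$. Then $u(\rho)=u'(\rho)=0$, contrary to Lemma 2. Since the coefficients are real and $c_0>0$, no member of $\mathcal C_N(\beta_0)$ vanishes on the boundary of the sector $|\arg z|<\theta$.

Let $N<\infty$. The set $\mathcal C_N(\beta_0)$ is convex in the coordinates $\log c_j$, hence connected. By continuity, all its members have the same number of zeros in the sector. The polynomial $\prod_{k=1}^N(1+\varepsilon^kz)$ has coefficients $\varepsilon^{j(j+1)/2}(1+O(\varepsilon))$, so it is a member for small $\varepsilon>0$. Its zeros are all negative, so the common number is $0$.

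For $N=\infty$, apply this to the partial sums of $f$. Hurwitz's theorem excludes zeros in the open sector, and the boundary has already been excluded. ∎

**Proof of (b).** Choose $n$ with $2\le n<m$ and $g_n(\beta_0)=0$, and form $G_n$ with parameter $\beta_0$. For $0<\varepsilon<1$, the function
$$
f_\varepsilon(z)=G_n(z)\sum_{k=0}^{N-n}\varepsilon^{k^2}z^k
$$
has positive coefficients and vanishes at $e^{i\theta}$. Up to factors $1+O(\varepsilon)$, uniform in $j$, its coefficients are $\beta_0^{j(n-j)/2}$ for $j\le n$ and $\varepsilon^{(j-n)^2}$ for $j\ge n$.

As $\varepsilon\to0$, its quotients therefore tend to $\beta_0$ for $j<n$, and uniformly to $\infty$ for $j\ge n$. Given $\beta<\beta_0$, they all exceed $\beta$ once $\varepsilon$ is small. ∎

## 3. Handelman's formula

For $\theta\ge\pi/2$ we may take $m=6$. We have $2\cos2\theta=a^2-2$, and
$$
\frac{\cos(3\theta/2)}{\cos(\theta/2)}=-1-a,\qquad
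\frac{\cos(5\theta/2)}{\cos(\theta/2)}=a^2+a-1.
$$
Hence
$$
g_2=\sqrt\beta-a,\qquad
g_3=2\cos\tfrac\theta2\,(\beta-1-a),\qquad
g_4=P,\qquad
g_5=2\cos\tfrac\theta2\;Q.
$$
The constant of Theorem 2 is therefore $\max\{a^2,1+a,R,S\}$. This proves parts (a) and (b) of Theorem 1.

Formula (1) only records which of these four explicit numbers is largest. That comparison is stated without proof in [1], and we include it for completeness.

Let $\varphi=(1+\sqrt5)/2$. The parameter $a\in[0,2)$ increases with $\theta$. We have $a^2\ge1+a$ exactly when $a\ge\varphi$, that is, when $\theta\ge4\pi/5$. The equations for $R$ and $S$ read
$$
\beta^{3/2}(\sqrt\beta-a)=2-a^2,\qquad \beta^2(\beta-1-a)=1-a-a^2.
$$
Thus $R\le a^2$ for $a\ge\sqrt2$, and $S\le1+a$ for $a\ge1/\varphi$. Below these respective thresholds, $P$ and $Q$ each have exactly one positive zero, at which the derivative is positive. Two comparisons remain.

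**$R$ against $1+a$, for $a<\sqrt2$.** Put $t=\sqrt{1+a}\in[1,8/5)$. Then
$$
P(1+a)=(1-t^{-2})\cdot t^4(2-t)-1.
$$
Both factors are nonnegative and increasing on this interval. The expression is negative at $a=1/\varphi$ and positive at $a=1$, so it has a unique zero $a_0\in(1/\varphi,1)$. Therefore $R>1+a$ for $a<a_0$, and $R<1+a$ for $a_0<a<\sqrt2$.

**$R$ against $S$, for $a\le1/\varphi$.** At $a=0$ we have $R=\sqrt2<S$. At $a=1/\varphi$ we have $R>1+a=S$. At any crossing $R=S=\beta$ in between, we have $1+a<\beta<\varphi$, because
$$
Q(1+a)<0<(1-a)(1/\varphi-a)=Q(\varphi).
$$
Implicit differentiation in $a$ gives, at such a crossing,
$$
R'-S'=\frac{\beta^{3/2}-2a}{2\beta-\frac32a\sqrt\beta}-\frac{\beta^2-1-2a}{3\beta^2-2(1+a)\beta}
\ \ge\ \frac{\beta^{3/2}-2a}{2\beta}-\frac{\beta^2-1-2a}{\beta^2}
\ \ge\ \frac{\sqrt\beta}2+\frac1{\beta^2}-1.
$$
The last expression decreases on $[1,\varphi]$ and is positive at $\varphi$. So there is exactly one crossing $a_1$, with $S>R$ before it and $R>S$ after it.

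The maximum is therefore $S$, $R$, $1+a$ and $a^2$ on the intervals $[0,a_1]$, $[a_1,a_0]$, $[a_0,\varphi]$ and $[\varphi,2)$, respectively. This is (1). Numerically, $a_1\approx0.190$ and $a_0\approx0.845$, which give $\theta_1\approx0.530\pi$ and $\theta_0\approx0.639\pi$. ∎
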